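# Exact results on the slow swelling and collapse of a one-dimensional homopolymer

Claude

*Autonomous unpublished manuscript*

## Abstract

We study rigorously, at fixed temperature $T$ and large size $N$, the lattice ring polymer of Pitard and Bouchaud. Their heuristic analysis gave a radius growing as $\sqrt{\ln t}$ in a good solvent, and an extension decreasing as $1/\ln\ln t$ in a bad solvent. We show that both laws fail for long chains.

In the case of swelling, the barrier is set by the number of monomers on a site, and not by the length of the hairpins. A configuration with site occupancies $n_y$ equilibrates within a time $\exp[C(\sum_y n_y^2)^{1/2}]$, and this bound is optimal up to the constant. A chain quenched from a $\Theta$-solvent is therefore swollen once $\ln t\gg N^{3/4}$.

In the case of collapse, we derive from the microscopic dynamics the coarsening rule of a necklace of large pearls. The lightest pearl evaporates when $T\ln t/|v|$ reaches its mass, where $v$ is the interaction strength. Its neighbours share that mass according to the lever rule. The extension of a uniform necklace decreases only by a fraction $O(\ln t/N)$. Finally, every initial condition collapses by $\ln t=|v|N/2T+O(\ln^2N)$.

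## 1 Introduction

The response of a polymer to a sudden change of solvent has mostly been studied through scaling arguments and self-consistent approximations [2,3], which leave out activated processes. Pitard and Bouchaud (PB) [1] proposed a ring on a one-dimensional lattice as a model where such processes can be examined in detail.

Write $b=|v|/T$. For a repulsive chain, PB took the barrier for removing a hairpin to be proportional to its length, and obtained for the gyration radius
$$R(t)\sim (N\ln t/b)^{1/2}. \tag{1}$$
For an attractive chain, they assumed that the extension $L$ maximizes the number of metastable states of lifetime $t$, and obtained
$$L(t)\simeq \frac{N}{4\ln u},\qquad u=\frac{\ln t}{b}. \tag{2}$$

To our knowledge, neither law has been proved or corrected since. Giving equal weight to all metastable states is known to fail for Ising chains [4]. Rigorous relaxation times are available for directed polymers near a wall [5,6], whose monomers do not interact with each other. For the self-repelling chain on a line, the known theorems concern equilibrium [7]. Coarsening by exchange of mass has been studied in reduced models, such as the cut-in-two rule [8] that PB used as a benchmark. The closest to our Section 4 is the mass-exchange model derived heuristically by Gerber et al. [9] for attracting Brownian particles.

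In this paper we replace (1) and (2) by theorems on the Metropolis dynamics itself. Several tools are borrowed:

- the transport of stored length along a chain [10];
- moves that remove a monomer and reinsert it elsewhere [11];
- canonical paths with an encoding [12];
- weak Poincaré inequalities [13];
- the onset of monopoly in strongly reinforced urns [14].

The main new ingredient for swelling is a path that slides a window along two rings joined side by side.

## 2 Model and notation

A *ring* is a word $x=(x_1,\dots,x_r)$ of integers with $|x_{i+1}-x_i|\le m$, cyclically. Rings that differ by a translation are identified. The chain is a ring of $N$ monomers and $m\ge1$ is fixed. PB simulate $m=2$ and derive (2) for $m=1$.

With $n_y$ monomers on site $y$, we set
$$P=\sum_y \tfrac12 n_y(n_y-1),\qquad E=vP,\qquad Y_2=\sum_y n_y^2=2P+N .$$
The extension is $L=\max x_i-\min x_i$, and $R^2$ is the variance of the positions. The *shape* of a ring is the ring up to cyclic relabelling.

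Each monomer attempts each of its two unit steps at rate $1/2$. A step that respects the chain constraint is accepted with probability $\min(1,e^{-\delta E/T})$. The dynamics is reversible with respect to $\pi=w/Z_N$, where $w=e^{-E/T}$.

Throughout, $T>0$ is fixed and $N$ is large. The positive constants $C,c$ depend only on $m$ and $b$, and may change from line to line. There are at most $(2m+1)^N$ rings, so $1/\pi(x)\le e^{CN^2}$.

The Dirichlet form is
$$\mathcal D(f)=\tfrac12\sum_{x\leftrightarrow x'}\min(\pi(x),\pi(x'))\,[f(x)-f(x')]^2,$$
where a move and its reverse are counted once. Let $f_t$ be either the density of the law at time $t$ with respect to $\pi$, or the probability of not having reached a target, as a function of the starting point. In both cases $\partial_t\pi(f_t^2)=-2\mathcal D(f_t)$. Hence, if $\pi(f^2)\le A\,\mathcal D(f)$ for all functions of the shape that vanish on a target set of shapes, then
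$$\mathbb P_x(\text{target not reached by time }t)\le \pi(x)^{-1/2}e^{-t/A}. \tag{3}$$

We use two elementary facts repeatedly. First, *deleting an outermost monomer leaves a ring*. Indeed, its two chain neighbours lie on the same side of it, so they are within $m$ of each other.

Second, an extra monomer can be carried along the chain. For a ring $z$ of $N-1$ monomers, let $\mathcal F(z)$ be the set of rings obtained by inserting one monomer after a letter of $z$. Let $\mathrm{osc}_z f$ be the maximum minus the minimum of $f$ on $\mathcal F(z)$.

**Lemma 1.** *Let $\mathcal B$ be a set of rings $z$ such that every member of $\mathcal F(z)$ has weight at least $\theta\,w(z)$. Then*
$$\sum_{z\in\mathcal B}w(z)\,(\mathrm{osc}_zf)^2\le 4mN\,\theta^{-1}Z_N\,\mathcal D(f).$$

*Proof.* The positions allowed between $z_i$ and $z_{i+1}$ form an interval that contains both. Inserting a copy of $z_{i+1}$ just before or just after $z_{i+1}$ gives the same word. So $\mathcal F(z)$ is connected by moves of the inserted monomer, and there are at most $2mN$ such moves. Apply the Cauchy–Schwarz inequality and sum over $z$. A move determines $z$, by deleting the monomer that moves, so no move is counted twice. ∎

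## 3 Repulsive case: the swelling time

### 3.1 Results

Here $v>0$. Let $t_{\rm mix}(x)$ be the time after which the law of the shape, started from $x$, is within $1/4$ of equilibrium in total variation. In equilibrium, $R\ge cN$ with probability at least $1-e^{-N}$ (Section 3.3).

**Theorem 1.** *The following hold for every $m\geq1$ and $b>0$.*

*(a) If the initial law is at most $e^S\pi$, the law of the shape is within $1/N$ of equilibrium for all $t\ge N^Ce^{C\sqrt S}$. A fixed initial ring $x$ satisfies this hypothesis with $S=CY_2(x)$.*

*(b) For $CN\le Y\le N^2$,*
$$c\sqrt Y\le \max_{x:\,Y_2(x)\le Y}\ln t_{\rm mix}(x)\le C\sqrt Y .$$

*(c) From any initial ring, and for any $K\ge1$, the following has probability at least $1-e^{-N}$. By time $N^Ce^{CK}$, either $R$ has reached $cN$ or some site has held more than $K$ monomers.*

Consider the quench studied by PB, where the initial ring is uniformly distributed. The local limit theorem gives $\mathbb P(x_i=x_j)\le C(1+k)^{-1/2}$, where $k$ is the distance from $i$ to $j$ along the ring. Hence $\langle Y_2\rangle\le CN^{3/2}$. Markov's inequality and (a) then give
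$$\mathbb P\big(R(t)\ge cN\big)\to1\qquad\text{whenever}\qquad \frac{\ln t}{N^{3/4}}\to\infty. \tag{4}$$
This contradicts (1), which predicts for example $R\sim N^{0.9}$ at $\ln t=N^{0.8}$.

Part (c) says more about the mechanism. However long the hairpins are, the chain swells in polynomial time unless some site holds many more than $\ln N$ monomers.

### 3.2 A sliding window

Let $\Omega_K$ be the set of rings whose occupancies are all at most $K$, with $K\geq1$. Let $Z_r^K$ be the total weight of those with $r$ monomers, and set $Z_0^K=1$.

Two rings $x,x'\in\Omega_K$ can be *joined* as follows. Relabel $x$ so that it starts with a rightmost monomer $p$, and place $p$ on site $0$. Relabel $x'$ so that it starts with a leftmost monomer $q$, and place $q$ on site $1$. Adding one copy each of $p$ and $q$ gives the word
$$x\vee x'=(x,\,p,\,x',\,q).$$
This is a ring in $\Omega_{K+1}$, and its weight is at least $e^{-2bK}w(x)w(x')$. Given the sizes of $x$ and $x'$, it determines both up to relabelling.

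The next lemma is proved in Appendix A.

**Lemma 2.** *(i) Split $x\in\Omega_K$ into two subwords $h,h'$, with no monomer of $h$ to the right of a monomer of $h'$. Both are rings, and $w(x)\le w(h)w(h')$. Moreover, $h$ and $h'$ determine $x$ up to $e^{CK}$ possibilities.*

*(ii) If $N\le r_1+r_2+r_3\le N+3$, then $Z^K_{r_1}Z^K_{r_2}Z^K_{r_3}\le N^Ce^{CK}Z_N$.*

*(iii) $\pi(\Omega_K^c)\le N^Ce^{-bK^2/4}$.*

We now prove the central estimate. For every function $f$ of the shape,
$$\sum_{x,x'\in\Omega_K}\pi(x)\pi(x')[f(x)-f(x')]^2\le A_K\,\mathcal D(f),\qquad A_K=N^Ce^{CK}. \tag{5}$$

Rank the $2N+2$ monomers of $W=x\vee x'$ from left to right. Break ties so that the first $N$ are those of $x$ and the last $N$ are those of $x'$. For $0\le j\le N+2$, let $W_j$ be the subword with ranks $j+1,\dots,j+N$. It is a ring, because it is obtained by deleting outermost monomers. As $j$ increases, it goes from $W_0=x$ to $W_{N+2}=x'$.

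For $j\ge1$, let $z_j$ be the subword with ranks $j+1,\dots,j+N-1$. Up to relabelling, $W_{j-1}$ and $W_j$ both belong to $\mathcal F(z_j)$. Therefore
$$[f(x)-f(x')]^2\le (N+2)\sum_{j=1}^{N+2}(\mathrm{osc}_{z_j}f)^2 .$$

Let $h_j$ and $h_j'$ be the subwords ranked below and above $z_j$. They have $j$ and $N+3-j$ monomers. Applying Lemma 2(i) twice gives
$$w(x)w(x')\le e^{2bK}\,w(h_j)\,w(z_j)\,w(h'_j).$$
It also shows that at most $N^2e^{CK}$ pairs $(x,x')$ produce a given triple $(h_j,z_j,h_j')$. So $Z_N^2$ times the left side of (5) is at most
$$N^Ce^{CK}\sum_{j=1}^{N+2} Z_j^{K+1}Z^{K+1}_{N+3-j}\sum_{z\in\Omega_{K+1}}w(z)(\mathrm{osc}_zf)^2 .$$
Lemma 2(ii) bounds the first sum by $N^Ce^{CK}Z_N$. Lemma 1, with $\theta=e^{-b(K+1)}$, bounds the second by $N^Ce^{CK}Z_N\mathcal D(f)$. This proves (5).

The same path shows where the argument for (1) breaks down. For $m\ge2$, take for $x'$ the ground state $(0,2,4,\dots,5,3,1)$. Then $P(z_j)\le P(W)\le P(x)+K+1$, and the carried monomer adds at most $K+1$ pairs. *Any ring in $\Omega_K$ can thus be unfolded completely across an energy barrier of at most $2(K+1)v$*, whatever the length of its hairpins.

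### 3.3 Approach to the swollen state

A ring stretched into two straight strands has $P\le N/2$, so $Z_N\ge e^{-bN/2}$. Since there are at most $(2m+1)^N$ rings, $\pi(Y_2>CN)\le e^{-N}$.

By Chebyshev's inequality, at least $3N/4$ monomers lie on at most $4R+1$ sites. Hence $Y_2\ge(3N/4)^2/(4R+1)$, and therefore $\pi(R\ge cN)\ge1-e^{-N}$. Also $\pi(x)\ge e^{-CY_2(x)}$ for every $x$, because $Y_2\ge N$.

*Proof of (a).* Average the initial law over cyclic relabellings, which does not affect the law of the shape. The density $f_t$ is then a function of the shape, with $0\le f_t\le e^S$. By (5),
$$\mathrm{Var}_\pi f_t\le \tfrac12A_K\mathcal D(f_t)+e^{2S}\pi(\Omega_K^c).$$
Combining this with $\partial_t\mathrm{Var}_\pi f_t=-2\mathcal D(f_t)$ gives
$$\mathrm{Var}_\pi f_t\le e^{2S}\big[e^{-4t/A_K}+\pi(\Omega_K^c)\big].$$
Take $K=C(\sqrt S+\sqrt{\ln N})$ and $t\ge A_K(S+\ln N)$. By Lemma 2(iii), the right side is at most $2/N^2$. The total variation distance is at most $\frac12(\mathrm{Var}_\pi f_t)^{1/2}$, so (a) follows. So does the upper bound in (b). ∎

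*Proof of (c).* Let $K'=K+C\sqrt{\ln N}$. By Lemma 2(iii), the set $G=\Omega_{K'}\cap\{R\ge cN\}$ has $\pi(G)\ge1/2$. Suppose that $f$ vanishes on $\Omega_K^c\cup\{R\ge cN\}$. Keeping only the terms with $x'\in G$ in (5) gives $\pi(f^2)\le2A_{K'}\mathcal D(f)$. Now apply (3) at $t=N^3A_{K'}$. ∎

Deep traps do exist, but they are dense knots of width $2m$. Appendix B constructs them, which proves the lower bound in (b).

## 4 Attractive case: evaporation of the pearls

### 4.1 Results

Now $v<0$. Until Section 4.5 we take $m=1$, as PB do for (2).

A *necklace* has pearls on sites $a_1<\dots<a_M$, with $M\ge2$. The ring rises monotonically from $a_1$ to $a_M$ and falls back, and every other site of $[a_1,a_M]$ holds exactly two monomers. These are the configurations that PB count. The *mass* of pearl $a$ is $\mu_a=n_a-2$, and a *gap* is the distance between consecutive pearls.

The **lever rule** removes one pearl as follows.

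- An interior pearl with left gap $d_-$ and right gap $d_+$ gives the fraction $d_+/(d_-+d_+)$ of its mass to its left neighbour, and the rest to its right neighbour.
- An end pearl with gap $d$ gives its neighbour all its mass, together with the $2d$ monomers of the strands.

By induction, the masses after any sequence of removals depend only on the set of survivors:
$$\bar\mu_a=\sum_{i=1}^M\mu_{a_i}(0)\,\varphi_a(a_i)+2\ell_a . \tag{6}$$
Here $\varphi_a$ equals $1$ at $a$ and $0$ at the other survivors. It is linear between consecutive survivors and constant beyond the outermost ones. The length $\ell_a$ is the distance by which the ends located at $a$ have retreated, so it vanishes for an interior pearl.

Let $V_a$ be the part of the initial interval $[a_1,a_M]$ that is closer to $a$ than to any other survivor.

**Theorem 2.** *Fix $\delta>0$, and let $\rho\ge10$, possibly depending on $N$. Start from any necklace with gaps at least $\ln^2N$ and masses*
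$$\mu_a\ge\max\big(N^{2/3+\delta},\ \rho|V_a|\big).$$
*With probability tending to one, the pearls disappear one at a time until only one is left, and the following hold.*

*(a) After each disappearance the chain is a necklace on the surviving sites, and $\sum_a|\mu_a-\bar\mu_a|\le N^{2/3}$.*

*(b) The next pearl $a$ to disappear has $\bar\mu_a=\min_{a'}\bar\mu_{a'}+O(N^{2/3})$. It disappears at a time $t$ with $\ln t/b=\bar\mu_a+O(N^{2/3})$.*

*(c) For all $t\ge1$,*
$$L(t)\ge L(0)-\frac{4+o(1)}{\rho}\,\frac{\ln t}{b}. \tag{7}$$

For equal, evenly spaced pearls we may take $\rho L(0)\asymp N$. Then (7) reads $L(t)/L(0)\ge1-O(u/N)$, with $u=\ln t/b$.

To compare with (2), take pearls of mass $u_0=N^{0.7}$ at the density $4\ln u_0$ that (2) assigns to that age. At $u=N^{0.99}$, (2) predicts $L(t)/L(0)\to0.7/0.99$. The actual relative contraction is $O(N^{-0.01})$.

By (b), as long as two pearls remain, none has $\bar\mu_a<u-O(N^{2/3})$. This confirms the logarithmic growth of the pearls found by PB, and shows that the smallest mass is asymptotically at least $T\ln t/|v|$.

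### 4.2 Consequences for the extension of the chain

When an interior pearl is removed, its cell has length $(d_-+d_+)/2$. A part $d_+/2$ goes to the left neighbour and a part $d_-/2$ to the right neighbour. The cell is thus shared in the same proportions as the mass. The cell of an end pearl goes entirely to its neighbour. Hence, for any order of removals,
$$\bar\mu_a\ge\rho|V_a|,\qquad \bar\mu_a\ge N^{2/3+\delta}. \tag{8}$$

After an end pearl $a$ is removed, that end has retreated in total by at most $2|V_a|\le2\bar\mu_a/\rho$. By (b), a pearl that has disappeared by time $t$ had $\bar\mu_a\le(1+o(1))\ln t/b$. The surviving pearls do not move, so adding the two ends gives (c).

It remains to prove (a) and (b), which we do one disappearance, or *round*, at a time. Suppose that a round starts from a necklace that satisfies (a). Each estimate below fails with probability $O(N^{-2})$, and there are at most $M\le N^{1/3-\delta}$ rounds.

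### 4.3 Exchange of monomers between pearls

In a necklace, a monomer off the pearls has its two chain neighbours at distance $2$ from each other, so it cannot move. A step out of pearl $a$ is accepted with probability at most $e^{-b(\mu_a-1)}$, with equality if it lands between two pearls. Such an emission starts an excursion of one of two kinds.

- If both chain neighbours of the monomer stay on the pearl, it can only return, after a time of mean $2$.
- Otherwise it doubles one site of a strand. The doubled site moves at no cost in energy, as a symmetric random walk, until a pearl absorbs it. It crosses a gap $d$ with probability $1/d$, and the mean duration is less than $N$.

For the moment, suppress all emissions during an excursion and stop the clock while it lasts. The masses then evolve by *transfers* of one monomer. Pearl $a$ makes a transfer to a neighbour at distance $d$ at rate
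$$\frac{s_a}{2d}\,e^{-b(\mu_a-1)} . \tag{9}$$
Here $s_a\in\{1,2\}$ is the number of strands on which $a$ has a spare monomer, with $s_a=2$ at the ends. It is the same for both directions. The total transfer rate $\lambda_a$ satisfies
$$\frac{1}{2N}e^{-b(\mu_a-1)}\le\lambda_a\le e^{-b(\mu_a-1)}. \tag{10}$$

Run this process until some mass equals $\Lambda=\lceil\ln^2N\rceil$. Section 4.4 shows that this takes at most $2N$ transfers. On average there are at most $2N^2$ excursions per transfer, and the suppressed emissions have total rate at most $Ne^{-b(\Lambda-2)}$. So the probability that the suppression changes anything in these transfers is at most $4N^5e^{-b(\Lambda-2)}$, which is negligible. The time spent in excursions is polynomial in $N$, and is also negligible.

### 4.4 Evaporation of a single pearl

**All pearls but one make at most $\Delta=C\ln^2N$ transfers.** Fix two pearls, and divide the evolution into successive trials. At the start of a trial, let $F$ be a pearl with the largest rate $\lambda^*$. Watch $F$, its neighbours and the two fixed pearls. The trial *fails* when a watched pearl other than $F$ makes a transfer, and the next trial then begins.

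During a trial, $F$ receives nothing. After $k$ transfers its rate is therefore at least $\frac12e^{bk}\lambda^*$. The other watched pearls, at most four, can only gain mass, so each has rate at most $2\lambda^*$. The next watched transfer is thus a failure with probability at most $16/(16+e^{bk})$.

It follows that a trial never fails with probability at least $\prod_{k\ge0}(1+16e^{-bk})^{-1}>0$. It fails after more than $C\ln N$ transfers of $F$ with probability at most $N^{-6}$.

Hence, except with probability $O(N^{-5})$, there are at most $C\ln N$ failed trials, each with at most $C\ln N$ watched transfers. In the last trial, $F$ is the only watched pearl that makes transfers. So at least one of the two fixed pearls makes at most $\Delta$ transfers. A union bound over pairs proves the claim.

The exception is the pearl $a$ whose mass reaches $\Lambda$, since it must make far more than $\Delta$ transfers. It receives at most $2\Delta$ monomers, so it makes $\mu_a+O(\Delta)$ transfers. The total number of transfers is therefore at most $2N$. Here and below, $\mu_a$ is the mass at the start of the round.

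**This pearl is nearly the lightest.** Let $\mu_*$ be the smallest mass at the start of the round. Before the first transfer of $a$, there are at most $M\Delta$ transfers, and the initially lightest pearl has mass at most $\mu_*+2\Delta$.

By (10), at any such step, the probability that a pearl of initial mass above $\mu_*+3\Delta$ makes its first transfer is at most $2MNe^{-b\Delta}$. Summing over these steps shows that $\mu_a\le\mu_*+3\Delta$.

**Duration.** The first transfer has rate at most $Me^{-b(\mu_*-1)}$. The mass of $a$ never exceeds $\mu_*+5\Delta$, so the total rate is always at least $e^{-b(\mu_*+5\Delta)}/2N$. The transfers therefore take a time $\exp[b\mu_*+O(\Delta)]$.

**Sharing of the mass.** By (9), the successive transfers of an interior pearl go left independently with probability $d_+/(d_-+d_+)$. Apply Hoeffding's inequality, with a union bound over the pearls and over the number of transfers. The mass of $a$ is then shared according to the lever rule, up to $O(\Delta+\sqrt{\mu_a\ln N})$.

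**The remains.** Appendix C shows that the last $\Lambda$ monomers, and the strands if $a$ is an end pearl, are then absorbed by the neighbouring pearls. This takes a negligible time and leaves a necklace.

**Accumulation of errors.** One round thus follows the lever rule up to a total error $C(M\Delta+\sqrt{\mu_a\ln N})$. The rule redistributes mass with nonnegative coefficients that sum to one, so it does not increase the sum of the absolute values of earlier errors.

When $k$ pearls are left, $\mu_a\le N/k+3\Delta$. The error accumulated over all rounds is therefore at most
$$C\big(M^2\Delta+\sqrt{NM\ln N}\big)=o(N^{2/3}).$$
This closes the induction and proves (a).

Finally, $\min_a\bar\mu_a$ never decreases. So the total elapsed time has the same logarithm as the duration of the latest round, up to $O(N^{2/3})$. This proves (b), and completes the proof of Theorem 2. ∎

### 4.5 Time needed for complete collapse

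**Theorem 3.** *For every $m\ge1$ and every initial ring, all monomers have gathered on one site by time $\exp(bN/2+C\ln^2N)$, with probability at least $1-e^{-N}$. For $m=1$, the constant $1/2$ is optimal.*

*Proof.* Given $x=x^{(0)}$, fix a most occupied site $y$, and let $n$ be its occupancy. Obtain $x^{(r)}$ from $x^{(r-1)}$ by deleting an outermost monomer that is not at $y$, and duplicating a monomer at $y$. Let $z_r$ be the ring of $N-1$ monomers between these two operations. The sequence reaches the collapsed state in at most $N$ steps.

The $r$-th deletion takes place on a site with at most $\min(n,N/2)$ monomers. The $r$-th insertion creates $n+r-1$ pairs. Hence $P(x^{(r)})\ge P(x^{(r-1)})+r$, and
$$w(x)\le e^{bN/2-br(r-1)/2}\,w(z_r).$$
At most $N^{Cr}$ rings $x$ lead to a given $z_r$. For an attractive chain, Lemma 1 holds with $\theta=1$.

If $f$ is a function of the shape that vanishes on the collapsed state, then $f(x)^2\le N\sum_r(\mathrm{osc}_{z_r}f)^2$. Summing over $x$ gives
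$$\pi(f^2)\le 4mN^2e^{bN/2}\sum_{r\ge1}N^{Cr}e^{-br(r-1)/2}\;\mathcal D(f)\le e^{bN/2+C\ln^2N}\,\mathcal D(f).$$
Equation (3) gives the upper bound. For optimality, apply Theorem 2 to two pearls at distance $\lceil\ln^2N\rceil$ whose masses differ by at most one. ∎

## 5 Summary and conclusion

We have determined long time scales of the PB model directly from its dynamics.

- For swelling, the slowest relaxation among rings with $Y_2\le Y$ takes a time $e^{\Theta(\sqrt Y)}$, for $CN\le Y\le N^2$. Long hairpins do not by themselves create a high barrier. After a quench from a $\Theta$-solvent, the chain is swollen at $\ln t\gg N^{3/4}$, whereas (1) requires $\ln t\sim N$.
- For collapse, large pearls evaporate in order of mass, and the survivors have the masses (6). Contraction takes place only at the two ends, so a uniform necklace keeps its extension until $\ln t$ is of order $N$. Complete collapse occurs at the latest at $\ln t\simeq bN/2$.

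These results have limits. Theorem 1(b) is sharp over all initial rings with a given $Y_2$, but we do not claim that the exponent $3/4$ is sharp for the $\Theta$-state. We expect a polynomial time there. By Theorem 1(c), a proof would have to control the formation of dense sites, which we have not done. The $t^{1/3}$ regime of PB is not addressed.

Theorem 2 requires $m=1$ and pearls that are already large. It does not describe the formation of pearls from a random walk. Finally, all our statements concern $N\to\infty$, and they do not exclude logarithmic transients in short chains such as those simulated by PB.

## Appendix A: Cutting and joining rings

We prove Lemma 2.

(i) Each subword is obtained by deleting outermost monomers, so it is a ring. The bound on $w$ holds because $P(x)\ge P(h)+P(h')$.

If both subwords are nonempty, some bond joins them. So $\min h'-\max h\in\{0,\dots,m\}$, which leaves $m+1$ relative positions.

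To recover the interleaving, it suffices to know which subword starts $x$, and which monomers are followed by a monomer of the other subword. Such monomers lie within $m$ of $\max h$ if they belong to $h$, and within $m$ of $\min h'$ if they belong to $h'$. There are at most $2(m+1)K$ candidates. The number of possibilities is therefore at most $2(m+1)4^{(m+1)K}$.

(ii) Join the nonempty rings in succession. This multiplies the weight by at least $e^{-CK}$, and each joined ring has at most $N^C$ preimages. The joined ring has between $N$ and $N+7$ monomers.

Deleting a rightmost monomer does not decrease the weight, so $Z_{r+1}\le(2m+1)(r+1)Z_r$. At most seven applications of this inequality give the claim.

(iii) Suppose that the largest occupancy is $k\ge2$. Cut the ring on both sides of a site holding $k$ monomers. By (i), the total weight of such rings is at most
$$e^{Ck-bk(k-1)/2}\sum_{r+r'=N-k}Z_r^kZ_{r'}^k .$$
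Two straight strands give $Z_k^k\ge e^{-bk/2}$. So (ii) yields $Z_r^kZ_{r'}^k\le N^Ce^{Ck}Z_N$. The probability that the largest occupancy equals $k$ is thus at most $N^Ce^{Ck-bk^2/2}$. Summing over $k>K$ proves (iii). ∎

## Appendix B: Long-lived states of the repulsive chain

Let $k$ be even, with $C\sqrt N\le k\le N/(9m^2+4m)$. We build a block of consecutive monomers from the following pieces:

- for each $1\le r<m$, $(m+r)k$ copies of $(r,\,r+m,\,r)$ and $(2m-r)k$ copies of $(r+m,\,r,\,r+m)$;
- $mk$ copies each of $(0,m,2m,m,0)$ and $(2m,m,0,m,2m)$;
- $mk/2$ copies each of $(0,m,2m)$ and $(2m,m,0)$.

First concatenate all the pieces with both ends to the left of $m$. Continue with one $(0,m,2m)$, then all the pieces with both ends to the right of $m$, then one $(2m,m,0)$. Finish with the remaining pieces, in alternating directions. Close the ring by placing the other monomers in two straight strands on the negative sites.

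The resulting ring $x$ has
$$n_y=(5m-|y-m|)\,k\quad(0\le y\le2m),\qquad Y_2(x)\le Ck^2+2N .$$

Every block monomer at $y\le m$ has a chain neighbour at $y+m$, so it cannot step left. Every block monomer at $y\ge m$ has one at $y-m$, so it cannot step right. The only steps allowed within the block therefore lead to a site with $k$ more block monomers. As long as fewer than $k/2$ other monomers occupy $[0,2m]$, the block changes at total rate at most $Ne^{-bk/2}$.

Let $\Sigma$ be the set of rings in which the block is intact and at least $k/2$ other monomers are on its sites. In $\Sigma$ we have $P\ge P(x)+2mk^2-N$. Since $k\ge C\sqrt N$,
$$\pi(\Sigma)/\pi(x)\le(2m+1)^Ne^{-b(2mk^2-N)}\le e^{-bk^2}.$$
The law at any time is at most $\pi/\pi(x)$. By reversibility, the mean number of jumps into $\Sigma$ before time $t$ is therefore at most $Nt\,\pi(\Sigma)/\pi(x)$.

At $t=N^{-2}e^{bk/2}$, the block is thus intact with probability tending to one. In equilibrium, by Lemma 2(iii), a site with $5mk$ monomers has probability tending to zero. Hence $t_{\rm mix}(x)\ge N^{-2}e^{bk/2}$. Choosing $k\simeq c\sqrt Y$ proves the lower bound in Theorem 1(b). ∎

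## Appendix C: Absorption of the remains of a pearl

Suppose that pearl $a$ has just reached mass $\Lambda$. Call the monomers on the other pearls *held*, and the rest *loose*. Consider a modified dynamics in which held monomers never move. A loose monomer that steps on one of these pearls is *captured* and becomes held. Only the region around $a$ then evolves.

- If $a$ is interior, the region lies between its two neighbours, at distance $d\ge2\ln^2N$ from each other. It contains $2(d-1)+D$ loose monomers, with $D=\Lambda$. Every site of the region always holds at least two of them.
- If $a$ is an end pearl with gap $d$, the region consists of all sites beyond its neighbour. It contains $D=\Lambda+2d$ loose monomers.

In both cases no site of the region ever holds more than $D+2$ monomers. After $D$ captures, the chain is a necklace.

Before that, some loose monomer has its two chain neighbours within distance $1$ of each other. Otherwise every loose arc in the region would be strictly monotone. This is impossible at an end, where an arc must return to the pearl. In the interior, the arcs would cross the region an even number of times. The number of captures still needed would then be a positive multiple of $2(d-1)$, which exceeds $\Lambda$.

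Delete such a monomer from the current ring $x$, obtaining a ring $z$ with $w(x)\le e^{b(D+1)}w(z)$. Carry it along its arc, as in Lemma 1, until it is captured. This takes at most $N+1$ moves, all between rings of weight at least $w(z)$. Since a move determines $z$, it is used by at most $3N$ rings $x$.

Between two captures the modified dynamics is reversible. The Cauchy–Schwarz inequality along these paths therefore gives the estimate (3) for the next capture, with $A=CN^2e^{bD}$. All $D$ captures occur within a time $N^6e^{bD}$, except with probability $e^{-N}$.

It remains to compare with the true dynamics. By (8) and $\rho\ge10$, we have $D\le\Lambda+\frac25\bar\mu_a$. The time just found is therefore negligible compared with $e^{b\mu_*}$.

By Section 4.4, every other pearl holds at least $H=\bar\mu_a-O(N^{2/3})$ monomers. Held monomers thus move at total rate at most $Ne^{-b(H-D-3)}$. The two dynamics differ during the time $N^6e^{bD}$ with probability at most
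$$N^7e^{-b(H-2D-3)}\le\exp\big(-cN^{2/3+\delta}\big).$$
∎
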